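\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\K{\mathbf{K}}
\def\aa{\mathbf{a}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Severi varieties with assigned singularities]{Irreducibility of Severi varieties with assigned singularities on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
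Let $(X,L)$ be any polarized $K3$ surface of genus $g$ such that all curves in $|L|$ are integral, for instance one with $\Pic X=\ZZ L$. We prove that the Severi variety of $\delta$-nodal curves in $|L|$ is irreducible for $\delta\leq g-4$, and that irreducibility persists when arbitrary further singularities are imposed. Namely, the curves of geometric genus $h$ with assigned multiplicities, of sum $n$, at arbitrary proper or infinitely near points form an irreducible family of dimension $h-n$ as soon as $h\geq 2n+6$. The bound depends neither on $g$ nor on the number of nodes, and no genericity is required of the surface or of the points.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,L)$ be a complex polarized $K3$ surface of genus $g$, so that $L^2=2g-2$ and $\dim|L|=g$. The \emph{Severi variety} $V_\delta(X,L)\subset|L|$ consists of the integral curves whose singularities are exactly $\delta$ nodes. It is open in the \emph{equigeneric locus} $V^{h}(X,L)$ of integral curves of geometric genus $h=g-\delta$. By analogy with Harris' theorem on plane curves \cite{Ha}, Severi varieties of positive dimension on a general $K3$ surface are conjectured to be irreducible. Our starting point is the following result of Bruno and Lelli-Chiesa.

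\begin{thm}[\cite{BL}]\label{BL}
If $(X,L)$ is a general primitively polarized $K3$ surface of genus $g\geq5$ and $\delta\leq g-4$, then $V_\delta(X,L)$ is irreducible.
\end{thm}

This statement has two restrictions which we want to remove: the surface is general in an unspecified sense, and the curves have only nodes. On an arbitrary surface with $\Pic X=\ZZ L$, irreducibility was obtained by Ciliberto and Dedieu \cite{CD} for $g\geq 11$ and $\delta\leq (g+3)/4$. As for other singularities, Keilen \cite{Kei} gave irreducibility criteria which bound a sum over all singular points, nodes included, by a small multiple of the self-intersection of the curve. Galati and Knutsen \cite{GK} constructed curves of every genus with singularities of type $A_k$ on a general $K3$ surface, but did not treat irreducibility.

We call $(X,L)$ \emph{indecomposable} if every member of $|L|$ is integral. This is the case when $\Pic X=\ZZ L$. A \emph{weighted cluster} $\K$ on $X$ consists of a composition of point blow-ups $\pi:\wt X\to X$ and of an integer $m_q\geq0$ for each blown-up point $q$, such that
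$$M:=\pi^*L-\sum_q m_qE_q$$
has nonnegative degree on all exceptional curves. Here $E_q$ is the total transform of the exceptional curve of $q$. The condition says that the $m_q$ satisfy the proximity inequalities, as the multiplicities of any curve do. We set
$$n:=\sum_q m_q,\qquad \delta(\K):=\sum_q\binom{m_q}{2},$$
and we denote by $V^h(X,L;\K)\subset V^h(X,L)$ the locus of curves having multiplicity exactly $m_q$ at every $q$, that is, whose strict transform lies in $|M|$. It is empty unless $h\leq g-\delta(\K)$.

\begin{thm}\label{main}
Let $(X,L)$ be any indecomposable polarized $K3$ surface of genus $g$.
\begin{enumerate}
\item For $0\leq\delta\leq g-4$, the locus $V^{g-\delta}(X,L)$ is irreducible and contains $V_\delta(X,L)$ as a dense open subset.
\item Let $\K$ be any weighted cluster on $X$, and assume
$$2n+6\leq h\leq g-\delta(\K).$$
Then $V^h(X,L;\K)$ is nonempty and irreducible of dimension $h-n$. The strict transform of its general member is nodal and meets the exceptional divisor of $\pi$ transversally.
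\end{enumerate}
\end{thm}

The bound $2n+6$ in statement (2) is optimal up to the additive constant. Indeed, if $h=g=2n-2$, a smooth curve in $|L|$ carries a reduced divisor of degree $n$ moving in a pencil, and the curves through these $n$ points form a family of dimension $>h-n$.

Letting the cluster vary, one obtains the irreducibility of equisingular families. For a topological type $\mathsf S$ of plane curve singularity other than a node, let $n(\mathsf S)$ be the sum of the multiplicities at the points blown up in its minimal embedded resolution. Thus $n(\mathsf S)=4$ for a cusp or a tacnode, and $n(\mathsf S)=m$ for an ordinary $m$-fold point.

\begin{cor}\label{equising}
Let $(X,L)$ be indecomposable of genus $g$, let $\mathsf S_1,\dots,\mathsf S_k$ be topological singularity types other than nodes, and let $\delta\geq0$. If
$$g-\delta-\sum_i\delta(\mathsf S_i)\ \geq\ 2\sum_i n(\mathsf S_i)+6,$$
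then the curves in $|L|$ whose singularities are $k$ points of types $\mathsf S_1,\dots,\mathsf S_k$ and $\delta$ nodes form a nonempty irreducible family.
\end{cor}

For example, the curves of geometric genus $h\geq 8\kappa+6$ with $\kappa$ cusps and otherwise only nodes form an irreducible family, however large $g$ is. We do not settle the cases $h=1,2,3$ of statement (1) on an arbitrary indecomposable surface, and our method does not apply to non-primitive linear systems.

\subsection{Strategy and organization of the paper}
We first treat $K3$ surfaces close to a union of two Halphen surfaces. This degeneration, and the use of its expansions, are taken from \cite{BL}, but Theorem \ref{BL} is not used. Limit curves are chains, and in Section \ref{halphen} we study how their components can be merged and split. Elliptic components are classified by sublattices of $\ZZ^2$, and are modified by passing through curves of genus two. This follows an idea of Zahariuc \cite{Za} for abelian surfaces.

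The main difficulty caused by the cluster is that any number of nodes may fall into the assigned points in a limit. Section \ref{tangent} controls this without classifying the resulting singularities. We show that every direction of the base lifts to a bounded vector field preserving the cluster and a few more features of the curve, unless the limit curve has a pencil of small degree. Such pencils are excluded by bend-and-break and Mumford's theorem on zero-cycles, in the spirit of Ciliberto and Knutsen \cite{CK}.

In Section \ref{near} we push the nodes away from the cluster, and show that every component degenerates to one and the same family of chains. In Section \ref{every} we prove that the number of components does not depend on the indecomposable surface, nor on the position of the cluster. When the cluster is empty, this step rests on the analysis in codimension one of \cite[\S5]{BL}.

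\subsection{Preliminaries}
A reduced curve on a smooth surface is \emph{immersed} if all its branches are smooth. We use the following known results.

\begin{prop}[\cite{DH}, \cite{AC}; see also \cite{DS}]\label{defo}
\leavevmode
\begin{itemize}
\item[(i)] In the versal deformation of a plane curve singularity, the $\delta$-constant locus has codimension $\delta$. If the branches are smooth, this locus is smooth and its tangent space is given by the conductor ideal.
\item[(ii)] Let $W$ be an irreducible family of integral curves on a smooth surface $T$. Let $f:\wt C\to T$ be the normalization of a general member and $Q$ the ramification divisor of $f$. Then $T_CW$ injects into $H^0(\omega_{\wt C}\otimes f^*\omega_T^{-1}(-Q))$.
\end{itemize}
\end{prop}

\begin{thm}[{\cite[XIII, 2.1]{SGA}}]\label{groth}
In a normal analytic space, any two components of the zero locus of a holomorphic function which meet are joined by a sequence of components, each meeting the next in codimension one.
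\end{thm}

\begin{thm}[Thom's condition, \cite{Hi}]\label{thom}
Let $u\neq0$ be a holomorphic function on an irreducible analytic variety, vanishing on an irreducible subvariety $Z$. At a general point $z\in Z$, every limit of the spaces $\ker du$, taken at smooth points where $du\neq0$, contains $T_zZ$.
\end{thm}

A cover of an elliptic curve is \emph{primitive} if it is surjective on $H_1(-,\ZZ)$.

\begin{thm}[\cite{Ka}]\label{kani}
The primitive genus two covers of degree $e\geq2$ of a given elliptic curve, up to translation, are parametrized by an irreducible curve.
\end{thm}

From now on we assume that either $\K=\emptyset$ and $4\leq h\leq g$, or $\K\neq\emptyset$ and $2n+6\leq h\leq g-\delta(\K)$.

\section{Halphen surfaces and chains of curves}\label{halphen}

Let $S$ be the blow-up of $\PP^2$ at nine very general points, $J$ its anticanonical curve and $\Theta$ one of the exceptional curves. Put $\eta:=\OO_J(J)$ and $L_a:=\OO_S(\Theta+aJ)$ for $a\geq0$. We recall some facts from \cite{ABFS} and \cite[\S2]{BL}. The pair $(J,\eta)$ is very general, and $J$ meets every other curve on $S$. The system $|L_a|$ has dimension and arithmetic genus $a$. Its members containing $J$ form the hyperplane $J+|L_{a-1}|$. The other members are integral and meet $J$ transversally at a single point $x_a$, and $x_a\neq x_b$ for $a\neq b$.

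Let $S'$ be a second very general such surface, with the same $J$ and with normal bundle $\eta^{-1}$. Glue $S$ and $S'$ along $J$ so that $L_a$ and $L'_{g-a}$ agree on $J$. By \cite{Fr} (see \cite[\S4]{BL}), $S\cup_JS'$ is the central fiber of a semistable family $\X\to\Delta$ over a disc, whose other fibers are $K3$ surfaces $X_t$ with a genus $g$ polarization deforming $(L_a,L'_{g-a})$.

Let $R:=\PP(\OO_J\oplus\eta)$. It has two disjoint sections fixed by the fiberwise $\CC^*$-action, and every other curve meets both. For $r\geq0$ one has Li's expanded degeneration \cite{Li}
$$\X[r]\longrightarrow B_r:=\{(t_0,\dots,t_r)\in\CC^{r+1}:\ t_0\cdots t_r\in\Delta\}.$$
Its central fiber is $S\cup R\cup\dots\cup R\cup S'$, with $r$ copies of $R$, and $t_i$ smooths the $i$-th double curve. Fix integers $\aa=(a_0,\dots,a_{r+1})$ with sum $g$, where $a_0,a_{r+1}\geq0$ and the other entries are positive. A twist of the polarization restricts to $L_{a_0}$ on $S$, to $L'_{a_{r+1}}$ on $S'$, and to the class of a fiber plus $a_i$ times a fixed section on the $i$-th copy of $R$. Let $P_\aa\to B_r$ be the open subset of the associated relative linear system formed by the curves containing no double curve.

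A point of the central fiber of $P_\aa$ is a \emph{chain} $C=C_0\cup\dots\cup C_{r+1}$. Its \emph{pieces} $C_i$ are integral, and meet each adjacent double curve transversally at one point, which depends only on $\aa$. We call $a_i=p_a(C_i)$ the \emph{degree} of $C_i$. The \emph{genus} of a piece is its geometric genus, and that of a chain is the sum of the genera of its pieces. The standard properties of expansions \cite{Li,LW} read as follows.
\begin{itemize}
\item[(E1)] $P_\aa$ is smooth over $B_r$, with vertical tangent space $H^0(\omega_C)$ at $C$. Near the node $C_i\cap C_{i+1}$ the universal curve has equation $yy'=t_i$.
\item[(E2)] Where $t_i\neq0$, the space $P_\aa$ is the pullback of $P_{\aa'}$ under a smooth map of the bases, where $\aa'$ is obtained by replacing $a_i,a_{i+1}$ with their sum.
\item[(E3)] After base change, a one-parameter family of curves in the polarizing systems of the $X_t$ has a limit for $t\to0$ in some $P_\aa$.
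\end{itemize}
The same holds for the expansions of a single surface $S$, $S'$ or $R$, the outer contact points being fixed. Thus a family of pieces has a chain as its limit. A curve on $X_t$ close to a chain is integral, since all nodes joining the pieces are smoothed. Hence $X_t$ is indecomposable for small $t\neq0$.

Put $\Lambda_J:=H_1(J,\ZZ)$. The \emph{lattice} of a piece on $R$ is the image in $\Lambda_J$ of the first homology of its normalization. It is constant in equigeneric families. A piece of genus one on $R$ is called a \emph{tail}.

\begin{lem}\label{pieces}
Let $U$ be an irreducible component of the locus of pieces of genus $\gamma$ and given degree on $S$, $S'$ or $R$.
\begin{itemize}
\item[(i)] $U$ has dimension $\gamma$. If $\gamma\geq1$, a general $C\in U$ is immersed and $T_CU=H^0(\omega_{\wt C})$.
\item[(ii)] Every chain which is a limit of curves in $U$ lies in the closure of a product of such components, of total genus $\gamma$, which consists of limits of curves in $U$. We call this product a \emph{splitting} of $U$. A splitting with at least two factors exists, unless $U$ consists of tails or of a rational curve.
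\item[(iii)] A product of two such components on adjacent surfaces is a splitting of some component. Near a chain with two immersed pieces, the equigeneric locus is smooth over the smoothing parameter.
\item[(iv)] On $R$ one has $\gamma\geq1$, and the lattice of $U$ is the sum of the lattices in any splitting. The tails of degree $d$ form one $\CC^*$-orbit for each sublattice of index $d$ in $\Lambda_J$.
\end{itemize}
\end{lem}

\begin{proof}
Since the contact points are fixed, Proposition \ref{defo} gives
$$\gamma\leq\dim U\leq h^0(\omega_{\wt C}(-Q)),$$
whence (i). The closure of $U$ in an expansion with $s$ parameters has dimension $\gamma+s$. The components of its central fiber have dimension $\geq\gamma$ and consist of chains of genus $\leq\gamma$, so they are products as in (ii). The pieces of given degree on $S$ or $S'$ form an affine variety, and so do those on $R$ modulo $\CC^*$. This gives the last assertion of (ii). For (iii), the equigeneric locus has dimension $\geq\gamma+1$ at a chain of genus $\gamma$ with two pieces, by Proposition \ref{defo}(i). Its central fiber has dimension $\gamma$, and has a $\gamma$-dimensional tangent space if the pieces are immersed.

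Up to $\CC^*$, a piece on $R$ amounts to a cover $\rho:\wt C\to J$ and two points $p,q$ with $\OO(p-q)\simeq\rho^*\eta$, the point $\rho(p)$ being prescribed. If $\wt C$ is elliptic, then $(\wt C,\rho,p)$ is determined by the lattice and determines $q$. Finally, along a splitting the normalizations degenerate to a curve of compact type, so the lattices add up.
\end{proof}

\begin{prop}\label{genustwo}
The pieces of genus two on $R$ with given degree and lattice form an irreducible family, if there are any.
\end{prop}

\begin{proof}
Replacing $(J,\eta)$ by the \'etale cover defined by the lattice, which is again a very general pair, we may assume that $\rho$ is primitive, say of degree $e$. For $\theta\in\Pic^0J$, let $\U_\theta$ be the space of quadruples $(C,\rho,p,q)$, where $\rho:C\to J$ is a primitive genus two cover of degree $e$ taken up to translation, $p\neq q$ and $\OO(p-q)\simeq\rho^*\theta$. For general $\theta$ it has pure dimension one, and we must show that it is irreducible.

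The union $\U$ of all $\U_\theta$ is defined by $\rho'(p)=\rho'(q)$, where $\rho':C\to J':=\Pic^1C/\rho^*\Pic^0J$ is the complementary cover. This cover is primitive of degree $e$, and determines $\rho$ up to finitely many choices. Covers of a variable elliptic curve with a single branch point depend on one parameter. As $J$ is very general, $\rho'$ thus has two distinct branch points for general $\rho$, and its monodromy group contains a transposition. This group is also primitive, because an intermediate cover would be \'etale over $J'$. Hence it is the symmetric group, and $C\times_{J'}C$ is irreducible off the diagonal. By Theorem \ref{kani}, $\U$ has a unique component of dimension two. Therefore the monodromy in $\theta$ permutes the components of a general $\U_\theta$ transitively.

Now fix a sublattice $\Lambda$ of index $e-1$. For general $\theta$ there is, up to scaling, a unique chain of two tails with lattices $(\Lambda_J,\Lambda)$. By Lemma \ref{pieces}(iii) it is a limit of exactly one component of $\U_\theta$. This component is invariant under monodromy, so it is the only one.
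\end{proof}

\begin{prop}\label{lattice}
Let $U$ be a component of the locus of genus two pieces in $|L'_a|$ on $S'$, and let $\Lambda\subsetneq\Lambda_J$ be a sublattice of finite index. Then some splitting of $U$ has a factor on $R$ whose lattice is not contained in $\Lambda$.
\end{prop}

\begin{proof}
Let $\ov U$ be the normalization of the closure of $U$ in the coarse moduli space of chains modulo scaling. It is a compact normal surface, whose boundary curves correspond to splittings with two factors. These consist either of a tail and an elliptic curve on $S'$, or of a genus two piece on $R$ and a rational curve on $S'$. Let $\C\to\ov U$ be the normalized universal curve, and $f:\C\to S'$ the map which projects the copies of $R$ onto $J$. The outer contact point gives a section, which $f$ maps to the base point $x'_a$ of $|L_a'|$. Let $\phi:Y\to S'$ be the finite part of the Stein factorization of $f$. We first show that $\phi$ is an isomorphism.

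\emph{Step 1: $\phi$ can only be branched along rational curves in $|L'_b|$ with $b<a$.}
Every curve in $Y$ is dominated by a divisor of $\C$, and $\phi$ is unramified along the curve if $f$ is a submersion at a general point of the divisor. This is so if the divisor dominates $\ov U$, because $T_CU=H^0(\omega_{\wt C})$ is base point free. It is also so for the divisor swept out by the tail over a boundary curve of the first kind. There the smoothing parameter $t$ is a coordinate on $\ov U$ by Lemma \ref{pieces}(iii), and the equation of $J$ pulls back to $t$ times a unit. Over a boundary curve of the second kind, the genus two piece degenerates to two tails. The corresponding point of $\ov U$ also lies on a boundary curve of the first kind, along which the node between the two tails persists. Hence the genus two piece dominates the same curve of $Y$ as a tail does. Only the rational pieces remain.

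\emph{Step 2: $\phi$ is \'etale over $J\setminus\{x'_a\}$.}
Let $\hat S$ be the blow-up of $S'$ at $x_a'$ and $\hat J$ the strict transform of $J$. Choose a resolution $Z$ of $Y$ mapping to $\hat S$, such that the reduced preimage $D$ of $\hat J$ has normal crossings. The $2$-form with divisor $-\hat J$ pulls back to a section of $K_Z+D$. Its zero divisor $G$ contains all components of $D$ except those dominating $\hat J$.

A general curve of $U$ lifts to $Z$ and avoids $D$. It avoids $G$ too, since all differentials in $T_CU=H^0(\omega_{\wt C})$ vanish at the points mapping to $G$. The lifted curves move in two dimensions, so they have positive square, and $G$ has negative definite support. The minimal model program for $(Z,D)$ therefore contracts exactly $G$, and produces a pair $(Z_0,D_0)$ with $K_{Z_0}+D_0\sim0$. The components of $D_0$ have positive geometric genus, so by adjunction they are disjoint smooth elliptic curves.

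A fiber of $Z\to Y$ lying over $J\setminus\{x_a'\}$ is contracted to a point of $Z_0$. Hence $\phi^{-1}(J\setminus\{x_a'\})$ is unibranch at every point, and its normalization is \'etale over $J$. As $\phi^*J$ is reduced by Step 1, $\phi$ has local degree one at these points.

The curves in Step 1 pass through $x_b'\neq x_a'$. Thus $\phi$ is unramified, and it is an isomorphism because $S'$ is simply connected. So $f$ has connected fibers.

\emph{Step 3.}
Suppose the statement is false. Let $J_\Lambda\to J$ be the \'etale cover defined by $\Lambda$, extend it to a tubular neighborhood of $J$, and fix a lift of $x'_a$. For $b\in\ov U$, the fiber of $f^{-1}(J)$ over $b$ is connected and meets the section. A small neighborhood of this fiber in $\C$ cuts a connected bordered surface on each nearby general curve. The homology of this surface maps into $\Lambda$. Indeed, it is a disc if $b$ is not on the boundary, and otherwise we may move the curve close to a general boundary point near $b$.

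Consequently $f$ lifts to the cover on this neighborhood, first over a dense open subset of $\ov U$ and then everywhere by normality. The lifts are unique once normalized along the section, so they glue. Thus $f^{-1}(J)\to J$ factors through $J_\Lambda$, and the map to $J_\Lambda$ is surjective because $U$ has splittings. This contradicts the connectedness of the fibers of $f$.
\end{proof}

\section{Pencils and limits of tangent spaces}\label{tangent}

\subsection{Curves on a fixed surface}
Let $T$ be either an indecomposable $K3$ surface or the Halphen surface $S$. We consider integral curves in $|L|$, respectively in $|L_a|$. Let $\K$ be a weighted cluster on $T$ lying over a finite set $\Sigma\subset T$. When $T=S$, the set $\Sigma$ and all auxiliary points are assumed to lie outside $J$.

\begin{lem}\label{pencil}
Let $W$ be an irreducible family of such curves. Assume that the normalization of a general member has a nonconstant rational function of degree $\leq k$, whose poles lie over $\Sigma$ and over at most $j$ further points, which may vary. Then $\dim W\leq k+j-1$.
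\end{lem}

\begin{proof}
After replacing $W$ by a smooth generically finite cover and decreasing $k$ and $j$, we have a family of normalizations with a map $f$ to $T$ and a function $\varphi$ of degree $k$. The cycles $Z_\lambda:=f_*\varphi^*(\lambda)$ satisfy $Z_\infty=Z_\Sigma+\sum_{i=1}^jk_iy_i$, where $Z_\Sigma$ is fixed, $k_i>0$, and $y_i:W\to T$ are morphisms.

We claim that the curve cannot vary in a one-parameter subfamily along which $Z_\infty$ and another cycle $Z_\lambda$ are constant (and disjoint from $J$ if $T=S$). Otherwise, complete the subfamily to a smooth fibered surface on which $f$ is a generically finite morphism. Let $A$ denote $L$ in the $K3$ case and $J$ in the Halphen case. Each fiber has exactly one component of positive $f^*A$-degree, and it has multiplicity one. Write $\operatorname{div}(\varphi-\lambda)=G+F$, where $F$ is a combination of fibers and $G$ contains none of these components. Then $G\cdot f^*A=0$, so $F$ and $G$ are numerically trivial. Each component of $G$ is contracted by $f$ or maps into $J$. The part $G'$ of $G$ contracted to points outside $J$ (all of $G$ in the $K3$ case) is nonzero and disjoint from $G-G'$. Hence $G'^2=0$, which is impossible for a contracted divisor.

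Now we argue as in \cite{Mu}. Let $\Omega$ be a generator of $H^0(K_T)$, respectively $H^0(K_S+J)$. The form $f^*\Omega$ is regular also in the second case: its residue vanishes because the contact point with $J$ is fixed. Its trace is a regular $2$-form on $W\times\PP^1$, hence the pullback of a form $\alpha$ on $W$. Restricting to $\lambda=\infty$ gives $\alpha=\sum k_iy_i^*\Omega$. Let $2s$ be the rank of $\alpha$.

In a symplectic vector space of dimension $2m$, a subspace on which the form has rank $2s$ has dimension $\leq m+s$, and the kernel of the form on it has dimension $\leq m-s$. So the image of $W\to T^j$ has dimension $\leq j+s$. Let $W'$ be a general fiber of this map. By the claim, the map $(w,\lambda)\mapsto Z_\lambda$ to the symmetric product $T^{(k)}$ is generically finite on $W'\times\PP^1$. Its image is tangent to the kernel of the symplectic form restricted to the image of $W\times\PP^1$. Hence $\dim W'+1\leq k-s$, and the lemma follows.
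\end{proof}

For a curve $C$ with the multiplicities prescribed by $\K$, let $f:\wt C\to\wt T$ be the normalization of its strict transform, and set
$$D:=f^*K_{\wt T/T}.$$
This is an effective divisor of degree $n$ lying over $\Sigma$.

\begin{lem}\label{general}
Let $W$ be an irreducible family of curves of geometric genus $\gamma$ with the multiplicities prescribed by $\K$. Then $\dim W\leq\max\{\gamma-n,n-1\}$. Assume $\dim W=\gamma-n$, and let $C\in W$ be general.
\begin{itemize}
\item[(i)] If $\dim W\geq n+2$, then $f$ is an immersion, $h^0(D)=1$, and the space $T_CW=H^0(\omega_{\wt C}(-D))$ has no base points (outside $J$, if $T=S$).
\item[(ii)] If $\dim W\geq n+3$, distinct branches of $f(\wt C)$ are transverse. Moreover $f(\wt C)$ meets the exceptional divisor, and any given curve germ away from $J$, transversally at smooth points of both.
\item[(iii)] If $\dim W\geq n+4$, then $f(\wt C)$ is nodal.
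\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{defo}(ii), $T_CW\subset H^0(\omega_{\wt C}(-D-Q))$. If $\dim W>\gamma-n$, then $h^0(D)\geq2$, and Lemma \ref{pencil} gives $\dim W\leq n-1$. If $\dim W\geq n+e+1$, the same lemma shows that $h^0(D+D')=1$ for every effective $D'$ of degree $e$ lying over one point of $T$. Thus $D'$ imposes independent conditions on $H^0(\omega_{\wt C}(-D))$. The case $e=1$ gives (i).

A branch which stays tangent to a fixed curve, or keeps passing through a fixed point, forces all sections in $T_CW$ to vanish at a point. Two branches which stay tangent, or keep meeting on a fixed curve, force a linear relation between the values at two points. Three branches which stay concurrent force a relation between three values. The cases $e=2,3$ exclude all this.
\end{proof}

\subsection{Curves in a family of surfaces}
Let $P\to B$ be either the relative linear system of a family of indecomposable $K3$ surfaces over a disc, or one of the families $P_\aa\to B_r$. The \emph{main piece} of a curve over $0\in B$ is the curve itself in the first case, and its piece on $S$ in the second. For an irreducible family $Z$ of curves over $0$, let $\mu(Z)$ be the dimension of the family of main pieces.

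We fix local analytic trivializations of the family of surfaces near its smooth points, as needed, and we assume that $\K$ is constant in the trivializations near $\Sigma$. Let $\V^h\subset P$ be the locus of curves and chains of genus $h$ with the multiplicities prescribed by $\K$. We call $C\in\V^h$ \emph{regular} if the strict transforms of its components are immersed and $h^0(D)=1$ on the component containing the cluster. A vector $v\in T_CP$ defines, in each trivialization, a local section $\sigma(v)$ of $\OO_C(C)\simeq\omega_C$. We write $\nu:\wt C\to C$ for the normalization.

\begin{lem}\label{regular}
The locus $\V^h$ has dimension $\geq h-n+\dim B$ at every point, and is smooth over $B$ of relative dimension $h-n$ at regular points. At a regular curve on a smooth fiber, $T_C\V^h$ consists of the vectors $v$ with $\sigma(v)\in\nu_*\omega_{\wt C}(-D)$.
\end{lem}

\begin{proof}
The multiplicities impose $\delta(\K)+n$ equations. By Proposition \ref{defo}(i), keeping the $\delta$-invariants of the strict transform has codimension at most $g-\delta(\K)-h$, and at a regular point it is given by this number of equations. At such a point the fiber has tangent space $H^0(\omega_{\wt C}(-D))$, of dimension $h-n$. This proves smoothness. Tangent vectors to $\V^h$ satisfy the stated condition, which defines a space of dimension at most $h-n+\dim B$.
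\end{proof}

By Lemmas \ref{general} and \ref{regular}, on any indecomposable $K3$ surface every component of $V^h(X,L;\K)$ has dimension $h-n$. Its general member is regular, with nodal strict transform transverse to the exceptional divisor. It only remains to count the components.

Let $\E$ be an irreducible component of the part of $\V^h$ lying on smooth fibers, and $\ov\E$ its closure in $P$. Let $\W$ be a normal irreducible germ with a finite map onto a local branch of $\ov\E$, and let $Z\subset\W$ be an irreducible subvariety over $0\in B$. A holomorphic function $u$ on $\W$ is a \emph{test function of order $e$} if there are $e$ marked points on the curves, depending holomorphically on the point of $\W$, such that:
\begin{itemize}
\item along $Z$, the marked points all coincide with one point of the main piece, outside $J$, called the \emph{center} of $u$;
\item on a dense Zariski open subset $\W^\circ$ of regular curves, they lift to a divisor $D'$ on $\wt C$, and $du$ kills every $v$ with $\sigma(v)\in\nu_*\omega_{\wt C}(-D-D')$.
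\end{itemize}
We take $\W^\circ$ \'etale over $\V^h$ and contained in the smooth fibers. Two kinds of test functions of order one will be used. Each is defined after passing to a finite cover.
\begin{itemize}
\item[(a)] Suppose that along $Z$ the divisor $\pi^*C-\sum m_qE_q$ contains an exceptional curve. Let $\Gamma$ be a smooth germ, constant in the trivialization, transverse to this curve at a general point $y$. Take for $u$ the coordinate on $\Gamma$, centered at $y$, of one of the intersection points of the divisor with $\Gamma$. It vanishes on $Z$, its center lies in $\Sigma$, and $u\neq0$ by Lemma \ref{general}(ii).
\item[(b)] Let $l$ be a general linear form in local coordinates of a trivialization. Take $u=l(\nu(b))$, where $b$ is a critical point of $l\circ\nu$ which does not lie over $\Sigma$ on the general curve.
\end{itemize}
In both cases $du$ is a nonzero multiple of the normal displacement of the curve at the marked point.

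\begin{lem}\label{lift}
Consider finitely many test functions, whose orders have sum $e$ and which have $j$ centers outside $\Sigma$. Assume $\mu(Z)\geq n+e+j$. Let $z\in Z$ be general, and let $C_\tau$ be an arc in $\W$ starting at $z$ and lying in $\W^\circ$ for $\tau\neq0$. Then every constant vector field on $B$ lifts to a holomorphic section $v(\tau)$ of $TP$ along the arc, defined also at $\tau=0$, which for $\tau\neq0$ is tangent to $\V^h$ and kills the differentials of the test functions.
\end{lem}

\begin{proof}
Let $D'$ be the sum of the marked divisors, let $C$ be the curve at $z$, and let $\omega$ be the relative dualizing sheaf of the family of curves over the arc. Let $\F\subset\omega$ be the subsheaf of sections lying in $\nu_*\omega_{\wt C_\tau}(-D-D')$ for $\tau\neq0$. The quotient $\mathcal Q:=\omega/\F$ is finite and flat over the arc. By (E1), its support avoids the nodes joining the pieces of $C$. Choose any holomorphic lift $v_0$, and take the class of $\sigma(v_0)$ in $\mathcal Q$. We must cancel this class by a vertical vector, that is, by a global section of $\omega$. By Nakayama's lemma it suffices that $H^0(\omega_C)\to\mathcal Q|_{\tau=0}$ be onto. By duality this means that $\Hom(\F_0,\omega_C)$ consists of the constants, where $\F_0:=\F|_{\tau=0}$.

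An element $\varphi$ of this space is a rational function on $C$, regular outside the support of $\mathcal Q$. Fix $x$ in the support, and let $d_x$ be the degree of the part of $D+D'$ tending to $x$. The sheaf $\F$ is maximal Cohen--Macaulay on a Gorenstein surface, so $\mathcal{E}xt^1(\F,\omega)=0$. Hence $\varphi$ extends near $x$ to a section $\Phi$ of $\mathcal{H}om(\F,\omega)$. For $\tau\neq0$, the restriction $\Phi_\tau$ is a local section of $\nu_*\OO(D+D')$.

For a general constant $c$, the function $\varphi+c$ does not vanish at any point of $\wt C$ over $x$. Its winding number along the boundary of a small neighborhood of $x$ in $C$ is minus the total pole order of $\varphi$ over $x$. This equals the winding number of $\Phi_\tau+c$, which is at least $-d_x$. So $\varphi$ has total pole order at most $d_x$ over $x$.

It follows that $\varphi$ is constant on the pieces other than the main one. On the main piece it has degree $\leq n+e$, with poles over $\Sigma$ and $j$ further points. It is constant there too by Lemma \ref{pencil}, and hence constant on $C$.
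\end{proof}

\begin{cor}\label{drop}
In the situation of Lemma \ref{lift}, let $\HH\supset Z$ be either $\W$, or a component of the closure of a general level set of a nonconstant Laurent monomial in the test functions. Suppose that one of them, $u$, vanishes on $Z$ but not on $\HH$. Then every limit in $T_zP$ of the spaces $\ker(du|_\HH)$ contains $T_zZ$ and surjects onto $T_0B$. In particular
$$\dim Z\leq\dim\HH-\dim B-1.$$
\end{cor}

\begin{proof}
By curve selection, the limit is attained along an arc as in Lemma \ref{lift}. The vectors $v(\tau)$ lie in $\ker(du|_\HH)$, so the limit surjects onto $T_0B$. It contains $T_zZ$ by Theorem \ref{thom}, and it has dimension $\dim\HH-1$.
\end{proof}

Applying this with $\HH=\W$ and a test function of type (a), we obtain the following.

\begin{prop}\label{exact}
Let $Z$ be a component of the fiber of $\ov\E$ over $0\in B$, with $\mu(Z)\geq n+1$. Then a general member of $Z$ has exactly the multiplicities prescribed by $\K$.
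\end{prop}

\begin{proof}
Otherwise Corollary \ref{drop} gives $\dim Z\leq h-n-1$, whereas every component of a fiber has dimension at least $h-n$.
\end{proof}

\section{Irreducibility near a union of Halphen surfaces}\label{near}

Place an analytically isomorphic copy of $\K$ on $S\setminus J$, and extend it to the family $\X\to\Delta$ by local trivializations. Set
$$N:=n+2\ \text{ if }\K\neq\emptyset,\qquad N:=0\ \text{ if }\K=\emptyset.$$
Then $h-n-N\geq3$. A \emph{configuration} is a family of chains of genus $h$ of the form
$$A\times U_1\times\dots\times U_{r+1}.$$
Here the $U_i$ are components as in Lemma \ref{pieces}, while $A$ is a component, of dimension at least $N$, of the locus of curves of some genus $\gamma_0$ in $|L_{a_0}|$ with the multiplicities prescribed by $\K$. By Lemma \ref{general} and the count of equations in Lemma \ref{regular}, $\dim A=\gamma_0-n$.

Let $\E$ be an irreducible component of the union of the loci $V^h(X_t,L_t;\K)$ over a small punctured disc. For each $\aa$, let $\ov\E_\aa$ be the closure of its pullback to $P_\aa$. We say that a chain or a configuration \emph{belongs to $\E$} if it is contained in some $\ov\E_\aa$. By (E2), this property is preserved when a piece is degenerated to a chain, and in particular when a factor $U_i$ is replaced by one of its splittings.

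\begin{lem}\label{config}
\leavevmode
\begin{itemize}
\item[(i)] Every component $Z$ of the central fiber of $\ov\E_\aa$ with $\mu(Z)\geq N$ is the closure of a configuration.
\item[(ii)] Suppose that through $N$ general points of $S$ there passes a main piece, of degree $\leq a$, of a chain belonging to $\E$. Then a configuration with $a_0\leq a$ belongs to $\E$. In particular, some configuration belongs to $\E$.
\item[(iii)] In a configuration belonging to $\E$, any two adjacent factors can be \emph{merged}: they can be replaced by a single factor degenerating to their product, so that the new configuration belongs to $\E$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A general chain in $Z$ has the prescribed multiplicities. This is Proposition \ref{exact} if $\K\neq\emptyset$, and is vacuous otherwise. The genera $\gamma_i$ of its pieces have sum $\leq h$. By Lemmas \ref{pieces} and \ref{general},
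$$h-n\leq\dim Z\leq(\gamma_0-n)+\sum_{i\geq1}\gamma_i\leq h-n,$$
so $Z$ is the closure of a product of components.

(ii) There are finitely many $\aa$, and each central fiber has finitely many components. The main pieces of one of them pass through $N$ general points, so (i) applies. For the last assertion, extend the $N$ points to sections of $\X\to\Delta$. Since $h-n\geq N$, the closure of $\E$ contains a curve through them for each $t\neq0$, and we take a limit by (E3).

(iii) Take a component of $\ov\E_\aa\cap\{t_j=0\text{ for }j\neq i\}$ containing the configuration. It has dimension $\geq h-n+1$, so by (i) it is not contained in $\{t_i=0\}$. By (E2) it gives a family of dimension $\geq h-n$ in the central fiber of $\ov\E_{\aa'}$. Its main pieces specialize to those of $A$, up to a multiple of $J$, so $\mu\geq N$ and (i) applies. Genera can only drop in a limit, and both configurations have genus $h$. Hence the other factors are unchanged.
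\end{proof}

We first bring the factors other than $A$ to a normal form. Let $\Theta'$ be the only curve in $|L'_0|$.

\begin{prop}\label{normal}
Suppose that a configuration with main factor $A$ belongs to $\E$, and that $k:=h-\gamma_0\geq3$. Let $\Lambda^*\subset\Lambda_J$ be any sublattice of index $g-a_0-k+1$. Then the configuration formed by $A$, by $k$ tails with lattices $(\Lambda_J,\dots,\Lambda_J,\Lambda^*)$, and by $\Theta'$ belongs to $\E$.
\end{prop}

\begin{proof}
Splitting as long as possible, we reach a configuration formed by $A$, by $k$ tails and by a rational curve on $S'$. We only consider configurations of this shape which belong to $\E$.

Two adjacent lattices can be replaced by any two lattices with the same sum and the same total index. Indeed, merging the tails gives a genus two component, which has the new pair as a splitting by Lemma \ref{pieces}(iii), (iv) and Proposition \ref{genustwo}.

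Let $\Lambda=\langle\alpha,\beta\rangle$ be the sum of all $k$ lattices. Applying these moves from right to left, we make the first lattice equal to $\Lambda$. If $\Lambda_2,\Lambda_3$ have indices $e_2,e_3$ in $\Lambda$, we have the moves
\begin{align*}
(\Lambda,\Lambda_2,\Lambda_3)&\to(\Lambda_2,\Lambda,\Lambda_3)\to(\Lambda_2,\Lambda,\langle\alpha,e_3\beta\rangle)\\
&\to(\Lambda,\langle e_2\alpha,\beta\rangle,\langle\alpha,e_3\beta\rangle)\to(\Lambda,\Lambda,\Lambda').
\end{align*}
By iteration we reach $(\Lambda,\dots,\Lambda,\Lambda')$, where $\Lambda'\subset\Lambda$ is an arbitrary sublattice of the appropriate index.

Choose the configuration so that $\Lambda$ is maximal, and bring it to this form. If $\Lambda\neq\Lambda_J$, merge the last two tails with the rational curve. Split the resulting genus two factor according to Proposition \ref{lattice}, and then split completely. The first tail is untouched because $k\geq3$, so the sum of the lattices has grown. Hence $\Lambda=\Lambda_J$.

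Among the configurations with $\Lambda=\Lambda_J$, choose one whose rational curve has minimal degree $b$, and suppose $b>0$. We may arrange that the first and the last tails have degree one. Merging the last tail with the rational curve gives a one-dimensional family of singular elliptic curves in $|L'_{b+1}|$. By Lemma \ref{pieces}(i) its tangent vector is a differential without zeros, so a singular point cannot stay fixed. It thus sweeps out a curve, whose closure meets $J$.

When the singular point tends to $J$, the pieces on $R$ of the limit chain have total degree $\geq2$. This is because pieces of degree one are smooth, all pieces are smooth at their contact points, and singular points do not tend to the nodes joining the pieces. The corresponding splitting has a rational curve of degree $\leq b-1$, a contradiction. So $b=0$, and the moves above conclude the proof.
\end{proof}

Put $a^*:=\delta(\K)+n+N$. Let $A^*\subset|L_{a^*}|$ be the set of integral curves with the multiplicities prescribed by $\K$ and with smooth strict transform. It is an open subset of a linear system.

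\begin{lem}\label{linear}
The set $A^*$ is nonempty of dimension $N$.
\end{lem}

\begin{proof}
If $\K=\emptyset$, then $A^*=\{\Theta\}$. Otherwise, put $M^*:=\pi^*L_{a^*}-\sum m_qE_q$, so that $\dim|M^*|\geq N$. Write a general member as $C'+F+cJ$. Here $F=\sum f_qE_q$ is effective, and $C'$ is the strict transform of an integral curve with multiplicities $m_q'=m_q+f_q$. Let $n'$ and $\delta'$ be the invariants $n$ and $\delta(\K)$ of these multiplicities. Then
$$\delta'-\delta(\K)=M^*\cdot F+\sum\tbinom{f_q}{2},\qquad (\delta'+n')-(\delta(\K)+n)=M^*\cdot F+\sum\tbinom{f_q+1}{2}.$$
Both numbers are nonnegative. The second is positive if $F\neq0$, as some $f_q$ is then positive.

Let $\gamma\leq a^*-c-\delta'$ be the geometric genus of $C'$. Suppose $n'>n$. By Lemma \ref{pencil}, a subdivisor of $D$ of degree $n+1$ does not move, so $\dim|M^*|\leq\gamma-n-1\leq N-1$, which is absurd. Hence $n'\leq n$, and Lemma \ref{general} gives
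$$N\leq\dim|M^*|\leq\gamma-n'\leq a^*-c-\delta'-n'\leq N.$$
Therefore $c=0$, $F=0$, and $C'$ is smooth.
\end{proof}

\begin{thm}\label{nearby}
For general small $t\neq0$, the locus $V^h(X_t,L_t;\K)$ is nonempty and irreducible.
\end{thm}

\begin{proof}
Let $k:=h-n-N$. Since $h\leq g-\delta(\K)$, we have $g-a^*\geq k$. Fix a sublattice $\Lambda^*$ of index $g-a^*-k+1$. Let $Z^*$ be the configuration formed by $A^*$, by $k$ tails with lattices $(\Lambda_J,\dots,\Lambda_J,\Lambda^*)$, and by $\Theta'$. Its general member is regular, so $\V^h$ is smooth over $B_k$ there. The part of a small neighborhood lying over $\{t_0\cdots t_k=t\}$ is then nonempty, smooth and connected. It singles out one component of $V^h(X_t,L_t;\K)$, which is invariant under monodromy around $t=0$. It is thus enough to show that $Z^*$ belongs to every $\E$.

Choose a configuration belonging to $\E$ with $a_0$ minimal. Suppose $\dim A>N$. The curves in $\ov A\subset|L_{a_0}|$ through $N$ general points then form a projective variety of positive dimension, so one of them contains $J$. The corresponding limit chain has a main piece of smaller degree through these points. By Lemma \ref{config}(ii) this contradicts minimality. Hence $\dim A=N$ and $h-\gamma_0=k\geq3$.

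By Proposition \ref{normal} we may assume that $A$ is followed by a tail of degree one. Merging them gives a main factor $A^+$ of degree $a_0+1$, genus $\gamma_0+1$ and dimension $N+1$. The strict transforms of the curves in $A$ and in $A^+$ have the same total $\delta$-invariant
$$a_0-\delta(\K)-\gamma_0=a_0-a^*.$$
Suppose it is positive, and mark a singular point of the strict transform of a general $C\in A^+$. By Lemma \ref{general}(ii), this point is not on the exceptional divisor. Fixing $N$ general points of $C$, which are general points of $S$, we get a one-parameter subfamily of $A^+$. Its tangent vector is a general section of $\omega_{\wt C}(-D)$. This section does not vanish on the branches of the marked point, by Lemma \ref{general}(i) or, if $\K=\emptyset$, because $\wt C$ is elliptic.

So the marked point sweeps out a curve on $S$, and we let it tend to $J$. As in the proof of Proposition \ref{normal}, the new pieces on $R$ in the limit have total degree $\geq2$. The main piece of the limit has degree $\leq a_0-1$ and passes through the $N$ points, which again contradicts minimality.

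Hence $a_0=a^*$ and $A=A^*$, and $Z^*$ belongs to $\E$ by Proposition \ref{normal}.
\end{proof}

\section{Irreducibility on every indecomposable $K3$ surface}\label{every}

Let now $(X_t,L_t)$, $t\in\Delta$, be any family of indecomposable $K3$ surfaces over a disc, with a cluster $\K$ which is constant in local trivializations. Let $P\to\Delta$ be the relative linear system, $\E$ a component of $\V^h$, and $\V$ the normalization of $\ov\E$. We study $\V$ along divisors of its fibers, starting with those where the multiplicities do not jump.

\begin{lem}\label{interior}
Let $Z$ be an irreducible subvariety of dimension $h-n-1$ in a fiber of $\V\to\Delta$. Assume that the curve $C$ at a general point $z\in Z$ has exactly the multiplicities prescribed by $\K$. Then $\V$ is smooth over $\Delta$ at $z$. Moreover $\V\to P$ is an immersion at $z$, unless $C$ has genus $h$ and its strict transform is not immersed.
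\end{lem}

\begin{proof}
By Lemma \ref{general}, $C$ has genus $h$ or $h-1$. Let $f$ be a stable map to the blown-up surface which is a limit, at $z$, of normalizations of curves in $\E$. We show that there are finitely many possibilities for $f$, and that its normal sheaf satisfies $h^0(N_f)=h-n$.

If $C$ has genus $h$, then $f$ is its normalization, and $h^0(\omega_{\wt C}(-D-Q))\geq h-n-1$. Suppose $\deg Q\geq2$. Then $D+Q'$ moves for some $Q'\leq Q$ of degree two. If $\K\neq\emptyset$, Lemma \ref{pencil} gives $h-n-1\leq n+3$. If $\K=\emptyset$, the curve $\wt C$ is hyperelliptic, and Lemma \ref{pencil}, applied to a function with a single double pole, gives $h-1\leq2$. Both are false, so $\deg Q\leq1$. By Lemma \ref{pencil} again $h^0(D+Q)=1$, whence
$$h^0(N_f)=\deg Q+h^0(\omega_{\wt C}(-D-Q))=h-n.$$

If $C$ has genus $h-1$, then by Lemma \ref{general} its strict transform has smooth, pairwise transverse branches, and $h^0(D)=1$. The source of $f$ cannot have a contracted genus one subcurve attached to a single branch, because deformations of a smooth germ are discs. Hence it is obtained from $\wt C$ by identifying two points. Then $f$ is unramified, and $N_f=\omega(-D)$ has $h-n$ sections.

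In both cases the relative space of stable maps has dimension $\geq h-n+1$ at $f$, and its fiber has tangent space of dimension $h-n$. So it is smooth over $\Delta$ at $f$. It is finite and birational over a branch of $\ov\E$, hence locally isomorphic to $\V$. When $N_f$ is torsion free, its map to $P$ is an immersion.
\end{proof}

\begin{lem}\label{boundary}
Let $Z\subset\V_0$ be irreducible of dimension $h-n-1$, and assume that its general member does not have the prescribed multiplicities. Then $\V_0$ is locally irreducible at a general point $z\in Z$.
\end{lem}

\begin{proof}
Here $\K\neq\emptyset$, so $\mu(Z)=h-n-1\geq n+5$. Let $u$ be a test function of type (a), defined by a germ $\Gamma$. Let $\W$ be the normal germ obtained by adjoining $u$ to the germ of $\V$ at $z$. We keep the names $Z$ and $z$ on finite covers. Moving $z$ along $Z$ if necessary, we may assume that each of the finitely many divisors through $z$ considered below contains $Z$.

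\emph{Step 1: let $u'\neq0$ be a test function of order $\leq3$ on a finite cover of $\W$. If $u'$ vanishes on a prime divisor $\R\supset Z$, so does $u$.}

Suppose not. For $a\gg0$, the function $w:=u'/u^a$ has a zero along $\R$ and a pole along a component $\R'\supset Z$ of $\{u=0\}$. For $\lambda\neq0$, the closure of $\{w=\lambda\}$ contains $Z$. Otherwise $1/(w-\lambda)$ would be holomorphic at a general point of $Z$ by normality, while taking different constant values on $\R$ and $\R'$. We apply Corollary \ref{drop} to $u$ and $u'$, with $e\leq4$ and $j\leq1$, and to a component $\HH\supset Z$ of a general level set. Since $\dim\HH=h-n$, this gives $\dim Z\leq h-n-2$, a contradiction.

\emph{Step 2: let $\R\supset Z$ be a prime divisor of $\W$ not contained in $\{u=0\}$. Then $\W$ is smooth and $\W\to P$ is an immersion at a general point of $\R$.}

A general curve in $\R$ has the prescribed multiplicities, since otherwise a test function of type (a) would vanish on a divisor over $\R$, against Step 1. Next, $\W\to\V$ is unramified along $\R$. Otherwise the marked point would collide along $\R$ with another intersection point with $\Gamma$. The difference of their coordinates is a test function of order two, nonzero by Lemma \ref{general}(ii), and this contradicts Step 1.

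If $\R$ lies in the central fiber, its general curve is regular and we are done. Otherwise, by Lemma \ref{interior}, it remains to exclude that a general curve of $\R$ has genus $h$ and that the map $f$ from its normalization to the blown-up surface is ramified at a point $p$.

Suppose this happens. Choose local coordinates at the limit, at $z$, of the point $\nu(p)$, and let $l_1,l_2$ be general linear forms in them. Put $l_3:=l_1+l_2$. We claim that on a nearby general curve each $l_i\circ\nu$ has a critical point $b_i$, not over $\Sigma$, which tends to $p$. This is clear if $\nu(p)\notin\Sigma$. Otherwise, the singular branch at $p$ meets the reduced exceptional divisor with multiplicity $s\geq2$. So $s$ points over $\Sigma$ of the general curve tend to $p$. If their branches have multiplicities $e_1,\dots,e_s$ on the $K3$ surface, they account for $\sum(e_j-1)$ zeros of $d(l_i\circ\nu)$. But this differential vanishes at $p$ to order at least $\sum e_j-1$, which is larger. This proves the claim.

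The function
$$u':=l_1(\nu(b_1))+l_2(\nu(b_2))-l_3(\nu(b_3))$$
is a test function of order three, and it vanishes on a divisor over $\R$. On a general curve of $\E$ the points $b_i$ are distinct, and $h^0(D+b_1+b_2+b_3)=1$ by Lemma \ref{pencil}, since $h-n\geq n+6$. Hence the normal displacements at the $b_i$ are independent, and $u'\neq0$. This contradicts Step 1.

\emph{Step 3.} Choose functions $\zeta=(\zeta_1,\dots,\zeta_{h-n-1})$ on $P$ which restrict to coordinates on $Z$ at $z$. By Corollary \ref{drop}, $u$ vanishes on no component of $\W_0$. So $\{u=t=0\}=Z$ near $z$, and
$$\Psi:=(u,t,\zeta):\W\longrightarrow\CC^{h-n+1}$$
is finite. Suppose that $\Psi$ ramifies along a divisor $\R$ not contained in $\{u=0\}$. At a general point of $\R$ we have $du\neq0$, and by Step 2 the space $\ker du$ embeds in $TP$. It contains a nonzero vector killed by $dt$ and $d\zeta$. The same then holds for a limit of these spaces at $z$. On the other hand, by Corollary \ref{drop} this limit, which has dimension $h-n$, is spanned by $T_zZ$ and a vector on which $dt\neq0$. So $(dt,d\zeta)$ is injective on it, a contradiction.

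By purity, $\Psi$ is \'etale outside $\{u=0\}$. Since $\W$ is normal and irreducible, it is the cyclic cover obtained by extracting a root of $u$. Therefore $\W_0$ is smooth, and its image $\V_0$ is irreducible at $z$.
\end{proof}

\begin{prop}\label{constant}
The number of irreducible components of $V^h(X_t,L_t;\K)$ is the same for $t=0$ as for small $t\neq0$.
\end{prop}

\begin{proof}
After a base change, the components for $t\neq0$ are the fibers of the components $\E$ of $\V^h$. By Lemma \ref{regular}, each component of $V^h(X_0,L_0;\K)$ lies in exactly one $\E$. Conversely, every component of $\ov\E_0$ has dimension $h-n$. By Proposition \ref{exact} and Lemma \ref{general}, it is the closure of a component of $V^h(X_0,L_0;\K)$. It remains to see that $\ov\E_0$ is irreducible.

The proper map $\V\to\Delta$ has irreducible general fiber, so $\V_0$ is connected. If it were reducible, then by Theorem \ref{groth} two of its components would meet along a subvariety of dimension $h-n-1$. This is excluded by Lemmas \ref{interior} and \ref{boundary}.
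\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The indecomposable surfaces form a Zariski open subset of the irreducible moduli space of primitively polarized $K3$ surfaces of genus $g$. A copy of $\K$ on such a surface is given by a set of distinct points with finite jets of local coordinates, so these data vary in a connected family. By Proposition \ref{constant}, the number of components of $V^h(X,L;\K)$ is constant on this family, and by Theorem \ref{nearby} it is one. The dimension and the properties of the general member were obtained after Lemma \ref{regular}. Statement (1) is the case $\K=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equising}]
Put $h:=g-\delta-\sum\delta(\mathsf S_i)$. The weighted clusters on $X$ with the Enriques diagram of $\mathsf S_1,\dots,\mathsf S_k$ form a smooth irreducible variety \cite{KP}, and they have $n=\sum n(\mathsf S_i)$. Consider the pairs $(\K,C)$, where $C\in V^h(X,L;\K)$ has nodal strict transform transverse to the exceptional divisor. The family in the statement is the image of this space of pairs. By Theorem \ref{main}, the fiber over every $\K$ is nonempty and irreducible of dimension $h-n$. By the count of equations in Lemma \ref{regular}, every component of the space of pairs has dimension at least $h-n$ plus that of the variety of clusters. Hence every component dominates this variety, and there is only one.
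\end{proof}

\end{document}
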